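\documentclass[11pt,a4paper,leqno]{article}
\usepackage[DIV=11]{typearea}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}

\title{A short proof of Howe duality for $G_2\times(\PU_3\rtimes\mathbb{Z}/2\mathbb{Z})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

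\begin{document}
\maketitle

\begin{abstract}
We give a short proof, without period ping-pong, of the theorem of Baki\'c and Savin on the restriction of the minimal representation of quasi-split $p$-adic $E_6$ to $G_2\times(\PU_3\rtimes\mathbb{Z}/2\mathbb{Z})$.
\end{abstract}

\section*{Introduction}

Let $K/F$ be a quadratic extension of $p$-adic fields, with $p$ arbitrary. Let $\OO$ be the octonion algebra over $F$, and let $J$ be the Jordan algebra of self-adjoint operators on a three-dimensional Hermitian space over $K$. Their automorphism groups are
\[
G=G_2\qquad\text{and}\qquad G'=\PU_3(K)\rtimes\mathrm{Gal}(K/F).
\]
Write $\OO_0$ and $J_0$ for the subspaces of trace zero. Tits' construction \cite{Ja} makes
\[
\fh=\fg\oplus\fg'\oplus\OO_0\otimes J_0
\]
a quasi-split Lie algebra of type $E_6$, and $G\times G'$ a dual pair in $H=\mathrm{Aut}(\fh)$. The minimal representation $\Pi$ of $H$ attaches to irreducible representations $\pi$ of $G$ and $\sigma$ of $G'$ the big theta lifts
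\[
\Theta(\pi)=(\Pi\otimes\pi^\vee)_G,\qquad \Theta(\sigma)=(\Pi\otimes\sigma^\vee)_{G'}.
\]
Baki\'c and Savin \cite[Theorem 4.1]{BS} proved that these lifts have finite length, and that their irreducible quotients set up a one-to-one correspondence which preserves temperedness. Our goal is a simpler proof of the whole of this result, stated below as Theorem \ref{thm_Howe}.

\smallskip
The proof in \cite{BS}, the only one we know of, uses the period ping-pong of Gan and Savin \cite{GS23}; see \cite{BGS} for a recent application of that method. One game is played for generic representations, and needs a uniqueness theorem for Fourier--Jacobi functionals. A second is played for non-generic representations. It needs the theta lifts of trivial representations to the groups $\Spin_8^E$, and the Mackey theory of a degenerate principal series. Finiteness and the non-tempered case rest on three Jacquet modules of $\Pi$, including their twisting characters, and on the theta correspondences for $\mathrm{U}_2\times\mathrm{U}_3$ and $G_2\times\mathbb{Z}/2\mathbb{Z}$.

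\smallskip
We replace the two games by one statement, Proposition \ref{prop_key}: a linear relation among matrix coefficients of $\Pi|_G$ forces an integral of matrix coefficients of $G'$ to vanish. Its proof uses Fourier inversion, one open orbit, and the fact that a generic $3\times3$ matrix is determined by its principal minors up to transposition and diagonal conjugation. It follows in a few lines that the non-zero big theta lifts of cuspidal representations of $G'$ are irreducible and pairwise inequivalent. Since $G'$ has rank one, the remaining representations are governed by a single Jacquet module, which we need only up to a unitary twist. On the side of $G$ we need only a dimension bound and the signs of some exponents, and both can be read off from the nilpotent cone of $J$. We do not identify the twist, so we do not recover the explicit formulas for lifts which are also obtained in \cite{BS}.

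\smallskip
No result of \cite{BS} is assumed. Besides general theory, we quote the structure of $\Pi$ along the Heisenberg parabolic (Theorem \ref{thm_min}), two facts about $G_2$ (\S\ref{subs_groups}), and the Weil representation of $\GL_2$ attached to $K$ (\S\ref{subs_bottom}). Several ideas are borrowed. Proposition \ref{prop_key} is an analogue of results of Howe \cite{Ho} and Rallis \cite{Ra} for classical pairs. The Schr\"odinger model of $\Pi$ goes back to Kazhdan and Savin \cite{KS}. The open orbit appears in \cite{Ji} and \cite{GuS}, and it also underlies the second game of \cite{GS23} and \cite{BS}; the point here is that the other orbits can be ignored. The method of \S\ref{subs_exponents} comes from \cite{MS}, \cite{GrS} and \cite{GS04}. Finally, Propositions \ref{prop_top} and \ref{prop_bottom} are weak forms of results in \cite{HMS} and of \cite[Proposition 3.3]{BS}; we prove them directly.

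\section{Preliminaries}

\subsection{Representations of $p$-adic groups}

Fix a non-trivial character $\psi$ of $F$. Let $\eta$ be the quadratic character of $F^\times$ attached to $K$, and $K^1\subset K^\times$ the group of elements of norm one. Representations are smooth, and $C_c(X)$ consists of locally constant functions of compact support. Parabolic induction $i_P$ and the Jacquet functor $r_P$ are normalized. If $F^\times$ acts on a subquotient of a module by a character of absolute value $|t|^e$, we call $e$ an \emph{exponent} of that module.

We freely use both forms of Frobenius reciprocity, the geometric lemma, Casselman's results on matrix coefficients, the Langlands classification, and the description of modules for a vector group as sheaves on its dual \cite{BZ}. We also need the following two facts.

\begin{enumerate}
\item[(S)] (Stone--von Neumann.) A representation of a Heisenberg group with a non-trivial central character is a multiple of the unique irreducible one. The multiplicity is the dimension of the coinvariants of a Lagrangian. The coinvariants of the irreducible representation under an isotropic subspace $A$ form the irreducible representation attached to $A^\perp/A$.
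\item[(B)] A finitely generated representation of $G$ has finite length if its irreducible subquotients have only finitely many cuspidal supports. Indeed, its invariants under an open compact subgroup form a finitely generated module over the Bernstein center \cite{Be}, and this module has finite support.
\end{enumerate}

\subsection{Groups}\label{subs_groups}

Let $\alpha$ and $\beta$ be the short and long simple roots of $G$. The non-zero weights of the maximal torus of $G$ on $\fh$ are the roots $\gamma$ of $G$. The weight space $\fh_\gamma$ is a copy of $F$ if $\gamma$ is long and of $J$ if $\gamma$ is short, and $\fg_\gamma=F\cdot1$. Write $u_\gamma:\fh_\gamma\to H$ for the exponential map, and $U_\gamma=u_\gamma(F)\subset G$.

The standard maximal parabolic subgroups of $G$ are $Q_i=L_iU_i$, where $L_i\cong\GL_2(F)$, $U_\beta\subset L_1$ and $U_\alpha\subset L_2$. The center of $L_i$ is the image of a cocharacter $z_i$, with
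\[
\alpha(z_1(t))=\beta(z_2(t))=t,\qquad \delta_{Q_1}(z_1(t))=|t|^{10},\qquad \delta_{Q_2}(z_2(t))=|t|^{6}.
\]

The cocharacter $z'(t)=\mathrm{diag}(t,1,t^{-1})$ of $G'$ defines a parabolic subgroup $B'=T'U'$, with $\delta_{B'}(z'(t))=|t|^4$. We abbreviate $r_{B'}$ to $r$. The same cocharacter defines gradings of $J$, $\fg'$ and $\fh$, and $J_0\cong\fg'$ as $\PU_3(K)$-modules. We have
\[
J(0)=F\times K,\qquad J(1)=K,\qquad J(2)=F,
\]
and the squaring map $J(1)\to J(2)$ is the norm. Put $J_+=J(1)\oplus J(2)$. The group $T'=K^\times\rtimes\langle\iota\rangle$ is the group of similitudes of $J(1)$, where $\iota$ is Galois conjugation. It acts on $J(2)$ by the similitude factor $\nu$, and on $J(0)$ through $\mathrm{Gal}(K/F)$. Exponents for $L_1$, $L_2$ and $T'$ refer to $z_1$, $z_2$ and $z'$. An irreducible representation $\rho$ of one of these groups has a single exponent $e(\rho)$.

\smallskip
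For a long root $\gamma$, let $P_\gamma$ be the stabilizer in $H$ of the root line. These parabolic subgroups are conjugate, and the unipotent radical $N_\gamma$ is a Heisenberg group with center $U_\gamma$. For $\gamma=3\alpha+2\beta$ we write $P=MN$, and $Z$ for the center of $N$. In Freudenthal's coordinates,
\[
N/Z=\fh_\beta\oplus\fh_{\alpha+\beta}\oplus\fh_{2\alpha+\beta}\oplus\fh_{3\alpha+\beta}=F\oplus J\oplus J\oplus F
\]
and
\begin{equation}\label{eq_Freudenthal}
\Ad u_{-\alpha}(x)(a,b,c,d)=\bigl(a+\tr(bx)+\tr(cx^\#)+d\det x,\ b+c\times x+dx^\#,\ c+dx,\ d\bigr).
\end{equation}
Here $x^\#$ is the adjugate of $x$, and $\times$ is its polarization. Using $\psi$ and the trace form, we write characters of $N$ as quadruples in square brackets. Let $\omega_0=[1,0,0,0]$, and for $x\in J$ put
\[
\omega_x=\omega_0\circ\Ad u_{-\alpha}(x)=[1,x,x^\#,\det x].
\]
Let $\Omega$ be the $M$-orbit of $\omega_0$. Then $\Omega\cup\{0\}$ is the closure of the union of the lines $F\omega_x$.

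The restriction of $\omega_x$ to $U_2$ depends only on the characteristic polynomial of $x$. More generally, any polynomial $q=T^3-q_1T^2+q_2T-q_3$ over $F$ defines a character
\[
\psi_q(a,b,c,d)=\psi(a+bq_1+cq_2+dq_3)
\]
of $U_2$, and $L_2$ acts on the characters of $U_2$ as on binary cubic forms. For a $G$-module $V$, put $V_q=V_{U_2,\psi_q}$. We quote two facts about $G$.

\begin{enumerate}
\item[(G1)] For separable $q$, the $L_2$-orbit of $\psi_q$ depends only on the algebra $F[T]/(q)$. If $\pi\in\Irr(G)$ is neither trivial nor generic, then $\pi_q\neq0$ for some separable $q$. See \cite{HMS} and \cite[Lemma 3.4]{GS23}.
\item[(G2)] The unitary principal series $i_{Q_1}(1\times\eta)$ is irreducible. See \cite{Ke}, or \cite[\S3]{GS23}.
\end{enumerate}

\subsection{The minimal representation}

The minimal representation of the identity component of $H$ has two extensions to $H$. They differ by a sign character, so the choice does not affect Theorem \ref{thm_Howe}. Let $\chi:P\to F^\times$ be the character by which $P$ acts on $Z$, and let $\kappa=\eta(\chi)|\chi|^2$. The following is contained in \cite{GS05}; see also \cite[\S8]{GS22}, where the opposite parabolic is used.

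\begin{thm}\label{thm_min}
The representation $\Pi$ is unitarizable. For a suitable choice of extension there is an exact sequence of $P$-modules
\[
0\to C_c(\Omega)\to\Pi_Z\to\Pi_N\to0,
\]
where $(nf)(\omega)=\omega(n)f(\omega)$ for $n\in N$, and $(mf)(\omega)=\kappa(m)f(\omega\circ\Ad m)$ for $m\in M$. On the identity component of $M$ we have $\Pi_N=\kappa\oplus|\chi|^{3/2}\Pi_M$, with $\Pi_M$ unitary.
\end{thm}

For a $G$-module $V$, let $D(V)$ be its largest quotient on which $Z$ acts trivially and $U_\beta$ acts by $\psi$. The functor $D$ is exact. Since the $\omega_x$ are the elements of $\Omega$ with first coordinate $1$, the theorem gives
\begin{equation}\label{eq_D}
D(\Pi)=C_c(J),\qquad \Pi_q=C_c(X_q),
\end{equation}
where $X_q\subset J$ is the set of elements with characteristic polynomial $q$. Let $f_v\in C_c(J)$ be the image of $v\in\Pi$. On these functions $G'$ acts geometrically, $u_{-\alpha}(J)$ by translations, and $n\in N$ by multiplication by $\omega_x(n)$.

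\begin{lem}\label{lem_D}
\begin{enumerate}[(i)]
\item If $D(V)=0$, then $G$ acts trivially on $V$.
\item $\Pi_{U_\beta,\psi}$ is an irreducible representation of $N_\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The groups $Z$ and $U_{-3\alpha-\beta}$ generate a Heisenberg group with center $U_\beta$, so $V_{U_\beta,\psi}=0$ by (S). Conjugating by $z_2$, we get the same for every non-trivial character of $U_\beta$. Hence $U_\beta$ acts trivially, and its conjugates generate $G$.

(ii) The subgroup $A=Z\,u_{\alpha+\beta}(J)$ is a Lagrangian of $N_\beta$. By \eqref{eq_D}, its coinvariants are given by the single functional $v\mapsto f_v(0)$. Now apply (S).
\end{proof}

By conjugation, (ii) holds for every long root of $H$ and every non-trivial character.

\section{Jacquet modules}

\subsection{The parabolic subgroups of $G$}\label{subs_exponents}

In place of $r_{Q_1}$ we use its Whittaker quotient, the exact functor
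\[
W(V)=r_{Q_1}(V)_{U_\beta,\psi}=\delta_{Q_1}^{-1/2}\,(V_{T^3})_{U_\alpha}.
\]
By \eqref{eq_D}, $\Pi_{T^3}=C_c(\mathcal N)$, where $\mathcal N\subset J$ is the nilpotent cone. In the formulas of this subsection we omit the unitary part of $\kappa$, which has no effect on exponents. Then the normalized action of $z_1(t)$ on $C_c(\mathcal N)$ is
\begin{equation}\label{eq_z1}
f(x)\mapsto|t|^{6-5}f(tx).
\end{equation}

The characters of $N$ trivial on $U_2$ are the $[0,b,c,0]$ with $b,c\in J_0$. They form the module $F^2\otimes J_0$ for $\SL_2\times G'\subset L_2\times G'$, and $U_\alpha$ acts by $(b,c)\mapsto(b+sc,c)$. For $x\in\mathcal N$ we have $\omega_x=\omega_0+[0,x,x^2,0]$. Hence $U_\alpha$ acts on $\mathcal N$ by
\[
x\mapsto x+sx^2.
\]
A non-zero nilpotent operator determines an isotropic line, the image of its last non-zero power. So it lies in a unique conjugate of $J_+$. For $k=1,2$ put
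\[
C_k=G'\times^{B'}(J(k)\setminus0),
\]
with $U'$ acting trivially on $J(k)$. The non-zero elements with $x^2=0$ form $C_2$, and $U_\alpha$ fixes them. On those with $x^2\neq0$ it acts freely, with quotient $C_1$. Thus $W(\Pi)$ has a filtration with pieces
\[
C_c(C_1),\qquad C_c(C_2),\qquad\mathbb C.
\]
The last piece has exponent $1$. Integration over $U_\alpha$ contributes one more factor $|t|$ on $C_1$, so $z_1(t)$ acts on $C_c(C_k)$ by
\[
(d_tf)(y)=|t|^{2/k}f(ty).
\]

The group $G'$ has one orbit on $C_1$, with stabilizer $S=\langle\iota\rangle U'$. It has two orbits on $C_2$, each with stabilizer $S=K^1\langle\iota\rangle U'$. Let $y\in J(k)$ be the base point of one of these orbits, and let $\sigma\in\Irr(G')$. The map
\[
f\otimes v\mapsto\int_{G'/S}f(gy)\,g^{-1}v\,dg
\]
identifies $(C_c(G'y)\otimes\sigma^\vee)_{G'}$ with $(\sigma^\vee)_S=r(\sigma^\vee)^{S/U'}$. Now $t^ky=z'(t)y$, and right translation by $z'(t)$ multiplies the measure on $G'/S$ by $|t|^4$. So $d_{t^k}$ becomes $|t|^{2-4}\sigma^\vee(z'(t))$, which is the normalized action of $z'(t)$. In particular,
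\begin{equation}\label{eq_sign}
\text{if $\sigma$ is tempered, then $d$ has no negative exponent on $(C_c(C_k)\otimes\sigma^\vee)_{G'}$.}
\end{equation}

We turn to $Q_2$. By Theorem \ref{thm_min}, $r_{Q_2}(\Pi)$ has two pieces. One comes from $\Pi_N$ and has exponents $0$ and $1$. The other is $C_c(\Omega_0)$, where $\Omega_0=\Omega\cap(F^2\otimes J_0)$, and $z_2(t)$ acts on it by $|t|^{4-3}f(t\omega)$. Every $[a,b,c,d]\in\Omega$ satisfies $b^\#=ac$. By $\SL_2$-invariance, if $[0,b,c,0]\in\Omega_0$, then all linear combinations of $b$ and $c$ have rank at most one. For Hermitian matrices this forces $b$ and $c$ to be proportional. Conversely, for $x\in C_2$ the character $[0,x,0,0]$ is the limit of $t\omega_{x/t}$ as $t\to0$. Hence
\[
\Omega_0=\{u\otimes x: u\in F^2\setminus0,\ x\in C_2\}.
\]
A continuous section of $F^2\setminus0\to\mathbb P^1(F)$ identifies $\Omega_0$ with $\mathbb P^1(F)\times C_2$. Then $G'$ and $z_2$ act only on the second factor, the latter by $d$. We draw the following conclusions.

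\begin{prop}\label{prop_exponents}
Let $\sigma\in\Irr(G')$.
\begin{enumerate}[(i)]
\item $\dim W(\Theta(\sigma))\leq\dim r(\sigma^\vee)^{\iota}+2\dim r(\sigma^\vee)^{K^1\langle\iota\rangle}+\dim(\sigma^\vee)_{G'}$.
\item If $\sigma$ is tempered, so is every irreducible quotient of $\Theta(\sigma)$.
\item $\Pi_G=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The functor $(\,\cdot\otimes\sigma^\vee)_{G'}$ is right exact and commutes with $W$ and $r_{Q_2}$. This gives (i). With \eqref{eq_sign}, it also shows that $W(\Theta(\sigma))$ and $r_{Q_2}(\Theta(\sigma))$ have no negative exponent when $\sigma$ is tempered. On the other hand, let $\pi\in\Irr(G)$ be non-tempered. If its Langlands data belong to $Q_1$, then $W(\pi)$ has a negative exponent, because tempered representations of $\GL_2$ are generic. If they belong to $Q_2$ or to the Borel subgroup, then $r_{Q_2}(\pi)$ has one. This proves (ii).

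A $G$-invariant functional on $\Pi$ gives the exponent $-3$ on the $\SL_2$-coinvariants of $r_{Q_2}(\Pi)$. The coinvariants of $C_c(\Omega_0)$ are given by integration over the orbits $(F^2\setminus0)\otimes x$, so their only exponent is $1-2=-1$. The other piece has exponents $0$ and $1$, and (iii) follows.
\end{proof}

\subsection{$B_3$ parabolic: the top piece}

Let $P'=M'N'$ be the parabolic subgroup of $H$ defined by $z'$. Then $G\times T'\subset M'$ and $U'\subset N'$, so
\[
Y=\delta_{B'}^{-1/2}\,\Pi_{N'}
\]
is a quotient of $r(\Pi)$. It is non-zero, since by Theorem \ref{thm_min} $\Pi$ has a non-zero Jacquet module with respect to a Borel subgroup. Every non-zero $G$-quotient $V$ of $\Pi$ has $D(V)\neq0$, by Lemma \ref{lem_D}(i) and Proposition \ref{prop_exponents}(iii).

The group $N'$ contains $u_{-\alpha}(J_+)$ and $u_{\alpha+\beta}(J_+)$. So the surjection $C_c(J)\to D(Y)$ factors through the map
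\[
C_c(J)\to C_c(J(0)),\qquad f\mapsto\int_{J_+}f(\,\cdot+y)\,dy.
\]
The subgroups $u_{-\alpha}(J(0))$ and $u_{\alpha+\beta}(J(0))$ of $M'$ together act irreducibly on $C_c(J(0))$. Therefore
\[
D(Y)=C_c(J(0))=C_c(F\times K).
\]
Each $t\in K^\times$ acts on this space by $\delta_{B'}^{1/2}(t)$. The image of $t-\delta_{B'}^{1/2}(t)$ on $Y$ is thus a $G$-quotient of $\Pi$ killed by $D$, and so it is zero. Let $\rho^\pm$ be the character of $T'$ equal to $\delta_{B'}^{1/2}$ on $K^\times$ and to $\pm1$ at $\iota$. We have shown that
\[
Y=Y^+\boxtimes\rho^+\ \oplus\ Y^-\boxtimes\rho^-
\]
for two $G$-modules $Y^\pm$.

\begin{prop}\label{prop_top}
The module $Y^\pm$ has finite length and exactly one non-trivial constituent $\pi^\pm$, which is its unique irreducible quotient. The representation $\pi^+$ is not tempered, and $\pi^-$ is cuspidal.
\end{prop}

\begin{proof}
The space $Y_q$ consists of the functions on $X_q\cap J(0)$. If $q$ is inseparable, this set is one point, fixed by $\iota$. If $q$ is separable, the set is empty unless $F[T]/(q)\cong F\times K$, and then it consists of two points exchanged by $\iota$.

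For $q=T^3$, the line $Y_q=Y^+_q$ is given by the functional $f\mapsto\int_{J_+}f$. This functional is $U_\alpha$-invariant, so $Y$ has no generic subquotient. Fix $q$ of type $F\times K$. Since $\dim Y^\pm_q=1$, (G1) shows that $Y^\pm$ has at most one non-trivial irreducible subquotient, counted with multiplicity. By (B), its finitely generated submodules have finite length. Take one which maps onto $Y_q^\pm$. It has a non-trivial constituent $\pi^\pm$. The quotient by this submodule is a union of finite length modules with trivial constituents. It is therefore killed by $D$, and so it is zero. As $\Pi_G=0$, the first assertion follows.

By \eqref{eq_z1}, $W(\pi^+)=W(Y)$ has exponent $1-\dim J_+=-2$. Hence $\pi^+$ is not tempered.

Let $\pi=\pi^-$, so that $\pi_q=0$ for all inseparable $q$. Since $W(\pi)=0$, the group $U_\beta$ acts trivially on $\pi_{U_1}$. Next, let $S=U_\alpha U_{2\alpha+\beta}U_{3\alpha+\beta}Z$, and extend $\psi$ from $U_\alpha$ trivially to the other root groups. The group $SU_{-\beta}$ is conjugate to $U_2$, and its character $\psi$ corresponds to a cubic with a double root. So $\pi_{SU_{-\beta},\psi}=0$. The groups $U_{-\beta}$ and $U_{\alpha+\beta}$ act on $\pi_{S,\psi}$ through a Heisenberg group with center $U_\alpha$, so $\pi_{S,\psi}=0$ by (S). Hence $U_\alpha$ acts trivially on $\pi_{U_2}$.

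It follows that the derived group of $L_i$ acts trivially on $\pi_{U_i}$, for $i=1,2$. So $\pi_{U_1}$ and $\pi_{U_2}$ are the same quotient of $\pi$, and the quotient map is invariant under $U_{\pm\alpha}$ and $U_{\pm\beta}$. This quotient is then $\pi_G=0$.
\end{proof}

\subsection{$B_3$ parabolic: the bottom piece}\label{subs_bottom}

The Lie algebra of $N'$ is $\fh(1)\oplus\fh(2)$, where $\fh(k)=\fg'(k)\oplus\OO_0\otimes J(k)$. Its center $Z'=\fh(2)$ is an eight-dimensional quadratic space. The group $M'$ acts on it by similitudes, and transitively on the non-zero isotropic vectors. We identify $Z'$ with its dual.

\begin{lem}\label{lem_fibres}
We have $\Pi_{Z'}=\Pi_{N'}$. If $\xi$ is a non-trivial character of $Z'$, then $\Pi_{Z',\xi}=0$ unless $\xi$ is isotropic. In that case it is the irreducible Heisenberg representation attached to $\fh(1)$ modulo the radical of the form $\xi([\cdot,\cdot])$.
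\end{lem}

\begin{proof}
The relative root system of $H$ is $F_4$. In the usual coordinates $z'=2\epsilon_1$, and the long roots $\pm\epsilon_i\pm\epsilon_j$ have even degree. Let $\gamma=\epsilon_1+\epsilon_2$ and $\gamma'=\epsilon_1-\epsilon_2$. Decompose $N_\gamma/U_\gamma=A_0\oplus A_1\oplus A_2$ by degree. Then $A_0$ and $A_2$ are dual isotropic subspaces, and
\[
Z'=U_\gamma\oplus A_2\oplus U_{\gamma'},\qquad \fh(1)=A_1\oplus A_1',
\]
where $A_1$ and $A_1'$ belong to the roots $\frac12(1,1,\pm1,\pm1)$ and $\frac12(1,-1,\pm1,\pm1)$.

Conjugating by $M'$, we may assume that $\xi$ is non-trivial on $U_\gamma$. Conjugating further by $A_0\subset M'$, we may assume that it is trivial on $A_2$. By Lemma \ref{lem_D}(ii) and (S), the space $\Pi_{U_\gamma A_2,\xi}$ is irreducible under $U_\gamma A_1$. The group $U_{\gamma'}A_1'$ commutes with $U_\gamma A_1$ modulo $A_2$, so it acts by a character. This character is fixed by the coroot of $\gamma'$, hence trivial. Since $\xi$ is isotropic exactly when it is trivial on $U_{\gamma'}$, the assertions about $\Pi_{Z',\xi}$ follow.

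Now apply Theorem \ref{thm_min} to $P_\gamma$. Under the Killing form, an element $\omega\in\Omega$ is a conjugate of a long root vector, with components of degree $-2,-1,0$ dual to $A_2,A_1,A_0$. By the Bruhat decomposition it is $P'$-conjugate to a long root vector, so its lowest non-zero component has even degree. Thus if $\omega$ is trivial on $A_2$, it is trivial on $A_1$. So $A_1$ acts trivially on $\Pi_{Z'}$, and so does its $M'$-conjugate $A_1'$.
\end{proof}

The kernel of $\Pi\to\Pi_{N'}$ is therefore the space of compactly supported sections of a sheaf on the set of non-zero isotropic $\xi$. Taking coinvariants under $\fg'(2)$ restricts this sheaf to $\OO_0$. By $G$-invariance, the quadratic form on $\OO_0$ is a non-zero multiple of the octonion norm. Its non-zero isotropic vectors form one $G$-orbit, that of a highest weight vector $n$. The stabilizer in $G\times T'$ of the corresponding character $\xi$ is $RU_1$, where
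\[
R=\{(l,t)\in L_1\times T':\det l=\nu(t)\}.
\]
It remains to take coinvariants of the fiber at $\xi$ under $\fg'(1)$. For $\partial\in\fg'(1)$, $b,c\in\OO_0$ and $x,y\in J(1)$, Tits' bracket gives the alternating form on $\fh(1)$, up to non-zero constants, as
\[
\langle\partial,b\otimes x\rangle=(n,b)\,\partial x,\qquad\langle b\otimes x,c\otimes y\rangle=(n,bc)\,(xy+yx),
\]
with values in $J(2)=F$. The subspace $\fg'(1)$ is isotropic. The pairing $\fg'(1)\times J(1)\to J(2)$ is perfect, since under $J_0\cong\fg'$ it is the commutator of $U'$. So the orthogonal complement of $\fg'(1)$ is $\fg'(1)\oplus n^\perp\otimes J(1)$.

The weights of $z_1$ on $n^\perp$ are $2,1,1,0,-1,-1$, and $n$ has weight $2$. Hence the form $(n,bc)$ on $n^\perp$ factors through the plane of weight $-1$, where it is non-degenerate. By (S), the coinvariants of the fiber form the Heisenberg representation attached to $F^2\otimes K$. The group $U_1$ acts trivially on this symplectic space, and $R$ acts naturally. By Schur's lemma, $RU_1$ acts by the Weil representation of $R$, up to a character. This character factors through $T'$, because $\SL_2U_1$ is perfect.

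Inducing in stages, we find that the kernel of $r(\Pi)\to Y$ is $i_{Q_1}(\tilde\omega)$. Here $\tilde\omega$ is the Weil representation of the similitude pair $\GL_2(F)\times\mathrm{GO}(K)=L_1\times T'$, compactly induced from $R$ as in \cite{Ro}, and twisted by some character of $T'$.

For $\rho\in\Irr(T')$, let $\tau(\rho)\boxtimes\rho$ be the maximal $\rho$-isotypic quotient of $\tilde\omega$. The following classical facts \cite[\S4]{JL} are not affected by the twist.
\begin{itemize}
\item If $\dim\rho=2$, then $\tau(\rho)$ is irreducible and cuspidal.
\item If $\dim\rho=1$, then $\tau(\rho)$ is zero or an irreducible principal series $\mu\times\mu\eta$.
\item If $\tau(\rho)\cong\tau(\rho')\neq0$, then $\rho\cong\rho'$.
\end{itemize}
Put $I(\rho)=i_{Q_1}(\tau(\rho))$.

\begin{prop}\label{prop_bottom}
There is an exact sequence of $G\times T'$-modules
\[
0\to i_{Q_1}(\tilde\omega)\to r(\Pi)\to Y\to0.
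\]
If $\tau(\rho)\neq0$, then $e(\tau(\rho))=-e(\rho)$.
\end{prop}

\begin{proof}
Only the last assertion remains. The central elements $(z_1(t),z'(t))\in R$ act trivially on $F^2\otimes K$, hence by scalars on $\tilde\omega$. So $e(\tau(\rho))+e(\rho)$ does not depend on $\rho$. Take $\rho$ unitary of dimension $2$. After an unramified unitary twist, we may assume that $I(\rho)$ is irreducible. The compact group $K^1$ acts trivially on $Y$ and has no invariants in $\rho$, so $I(\rho)\boxtimes\rho$ is a quotient of $r(\Pi)$. By Frobenius reciprocity, $I(\rho)$ is a quotient of $\Theta(\sigma)$ for some summand $\sigma$ of the tempered representation $i_{B'}(\rho)$. Then $I(\rho)$ is tempered by Proposition \ref{prop_exponents}(ii), so $e(\tau(\rho))=0$.
\end{proof}

\section{Matrix coefficients}

\subsection{Three functionals}

Let $\lambda(v)=f_v(0)$. The groups $A=Z\,u_{\alpha+\beta}(J)$ and $A'=U_{-3\alpha-\beta}\,u_{-\alpha}(J)$ are complementary Lagrangians of $N_\beta$, and $\lambda$ is $A$-invariant. By Lemma \ref{lem_D}(ii), the functions
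\[
\tilde f_v(y,x)=\lambda\bigl(u_{-3\alpha-\beta}(y)\,u_{-\alpha}(x)\,v\bigr)
\]
give the Schr\"odinger model $\Pi_{U_\beta,\psi}=C_c(F\times J)$. We have $f_v=\tilde f_v(0,\cdot)$, and $u_{3\alpha+2\beta}(s)\in Z$ acts by multiplication by $\psi(\pm sy)$.

Let $\langle\cdot,\cdot\rangle$ be the invariant inner product on $\Pi$. By Theorem \ref{thm_min}, there is a non-zero functional $\ell$ on $\Pi$ which transforms under the identity component of $P_{3\alpha+\beta}$ by the conjugate of $\kappa$. It is invariant under $A$ and $U_{-\beta}$. Finally, let $w\in G$ be the Weyl element of the $\SL_2$ attached to $2\alpha+\beta$. It centralizes $U_\beta$ and exchanges $A$ and $A'$.

\begin{lem}\label{lem_functionals}
For $v,v'\in\Pi$, the functions $\langle u_\beta(s)v,v'\rangle$ and $\ell(u_\beta(s)v)$ are integrable on $F$. There are non-zero constants $c_i$ such that
\begin{align}
\int_F\langle u_\beta(s)v,v'\rangle\,\psi(-s)\,ds&=c_1\int_{F\times J}\tilde f_v\,\overline{\tilde f_{v'}},\label{eq_a}\\
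\int_F\ell(u_\beta(s)v)\,\psi(-s)\,ds&=c_2\,\lambda(v),\label{eq_b}\\
\lambda(wv)&=c_3\int_{F\times J}\tilde f_v.\label{eq_c}
\end{align}
\end{lem}

\begin{proof}
Let $C$ be the standard maximal compact subgroup of the $\SL_2$ attached to $\beta$. For $|s|\geq1$, the element $u_\beta(s)$ lies both in $C\beta^\vee(s^{-1})C$ and in $U_{-\beta}\beta^\vee(s)C$. The first function is therefore $O(|s|^{-3})$, by Casselman's asymptotics and the description of $\Pi_N$. The second is $O(|s|^{-2})$, because $\langle3\alpha+\beta,\beta^\vee\rangle=-1$.

The three left-hand sides factor through $\Pi_{U_\beta,\psi}$, and are invariant under $N_\beta$, $A$ and $A'$, respectively. So the formulas follow from (S), and clearly $c_3\neq0$. Suppose that $c_1$ or $c_2$ is zero. Translating the vectors by $z_2(t)$, we find that the Fourier transform of the corresponding function vanishes on $F^\times$. Then the function vanishes for all vectors, which is absurd at $s=0$.
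\end{proof}

\subsection{An open orbit}

Fix a separable monic cubic $q$. Let $E=F[T]/(q)$, and let $\vartheta\in E$ be the class of $T$. Tits' construction applied to $E$ gives a Lie algebra $\fg\oplus\OO_0\otimes E_0$ of type $D_4$, whose short weight spaces are copies of $E$. Let $G_E\supset G$ be the corresponding simply connected group, and $P_E$ the stabilizer in $G_E$ of the line $\fh_{3\alpha+\beta}$. Put $h_0=u_{-\alpha}(\vartheta)\in G_E$.

\begin{lem}\label{lem_orbit}
The set $P_Eh_0G$ is dense in $G_E$.
\end{lem}

\begin{proof}
The flag variety $P_E\backslash G_E$ has dimension $9$. By \eqref{eq_Freudenthal}, the point $P_Eh_0$ is the line through $e=(-N_{E/F}(\vartheta),\vartheta^\#,-\vartheta,1)$. Since $1,\vartheta,\vartheta^\#$ is a basis of $E$, the component of $e$ in $\OO_0\otimes E_0$ is a tensor of rank two. It spans the plane in $\OO_0$ with weights $\alpha+\beta$ and $2\alpha+\beta$. The stabilizer of this plane is $Q_2$, and $L_2$ acts on it faithfully.

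An element of $G$ which preserves $Fe$ acts on the plane by a scalar, so it lies in $z_2(\mathbb G_m)U_2$. Now $z_2$ preserves $Fe$, whereas $u\in U_2$ adds to $e$ the vector $[\log u,e]\in\fh_{3\alpha+2\beta}$, a non-zero linear function of $\log u$. So the stabilizer is the semidirect product of $\mathbb G_m$ and a unipotent group of dimension $4$. The orbit has dimension $14-5=9$ and is Zariski open. Its $F$-points are dense, and they form one $G$-orbit because the stabilizer has trivial Galois cohomology.
\end{proof}

Each $x\in X_q$ gives an embedding $E\to J$ with $\vartheta\mapsto x$, and hence a homomorphism $G_E\to H$. We denote both by $j_x$. The homomorphism depends continuously on $x$, is the identity on $G$, and takes $h_0$ to $u_{-\alpha}(x)$.

\subsection{Relations among matrix coefficients}

Write $(\cdot,\cdot)$ for the $L^2$ inner product on $J$ or on $J\times J$, and let $G'$ act diagonally on $J\times J$.

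\begin{prop}\label{prop_key}
Let $v_i,v_i'\in\Pi$ be finitely many vectors such that $\sum_i\langle gv_i,v_i'\rangle=0$ for all $g\in G$. Put $\phi=\sum_if_{v_i}\otimes\overline{f_{v'_i}}\in C_c(J\times J)$. Then
\[
\int_{G'}(g'\phi,\phi)\,dg'=0.
\]
\end{prop}

\begin{proof}
\emph{Step 1: localization.} By \eqref{eq_a}, $\sum_i\int\tilde f_{gv_i}\overline{\tilde f_{v_i'}}=0$ for all $g\in G$. Replace $g$ by $u_{3\alpha+2\beta}(s)g$ and apply Fourier inversion in $s$. This gives $\sum_i(f_{gv_i},f_{v_i'})=0$. Next replace $g$ by $ug$ with $u\in U_2$. This multiplies the integrand by an arbitrary character of $(\tr x,\tr x^\#,\det x)\in F^3$. The map $J\to F^3$ is a submersion over the separable polynomials. So Fourier inversion gives, for each separable $q$,
\begin{equation}\label{eq_local}
\sum_i\int_{X_q}\lambda\bigl(j_x(h_0g)v_i\bigr)\,\overline{f_{v'_i}(x)}\,dx=0\qquad(g\in G),
\end{equation}
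where $dx$ is the $G'$-invariant measure induced on the fiber $X_q$. Here and in Step 2, the integrals over $X_q$ are finite sums.

\smallskip
\emph{Step 2: from $G$ to $G_E$.} We claim that $h_0g$ may be replaced in \eqref{eq_local} by any $h\in G_E$. Consider the locally constant function
\[
\Lambda(h)=\sum_i\int_{X_q}\ell\bigl(j_x(h)v_i\bigr)\,\overline{f_{v'_i}(x)}\,dx
\]
on $G_E$. It transforms on the left by a character of $P_E$, since the character of $\ell$ depends only on the action on $\fh_{3\alpha+\beta}$. By \eqref{eq_b} and \eqref{eq_local},
\[
\int_F\Lambda(u_\beta(s)h_0g)\,\psi(-s)\,ds=0\qquad(g\in G).
\]
The element $z_2(t)$ lies in $G\cap P_E$ and commutes with $h_0$. Replacing $g$ by $z_2(t)g$, we get the same identity with $\psi(-ts)$, for every $t\neq0$. By Fourier inversion $\Lambda(h_0g)=0$, so $\Lambda=0$ by Lemma \ref{lem_orbit}. A second application of \eqref{eq_b} proves the claim.

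Take $h=w\,u_{3\alpha+2\beta}(s)\exp(0,b,c,d)$, with $b,c\in E$ and $s,d\in F$. By \eqref{eq_c} and Fourier inversion in $s$,
\[
\int_{X_q}\int_J\phi(y,x)\,\psi\bigl(\tr(j_x(b)y)+\tr(j_x(c)y^\#)+d\det y\bigr)\,dy\,dx=0.
\]
As $b,c,d$ are arbitrary, the measure $\phi\,dy\,dx$ has zero push-forward under the map
\[
J\times X_q\to F^7,\qquad(y,x)\mapsto\bigl(\tr(x^ky),\ \tr(x^ky^\#),\ \det y\bigr)_{k=0,1,2}.
\]

\emph{Step 3: the fibers of this map.} Over $\overline F$, the algebra $J$ consists of all $3\times3$ matrices, and $G'$ is generated by conjugations and transposition. It is transitive on $X_q$, so we may take $x$ diagonal. The stabilizer of $x$ is then generated by the diagonal torus of $\mathrm{PGL}_3$ and by transposition. The seven functions amount to the principal minors of $y$. Equivalently, they amount to the diagonal entries of $y$, the three products $y_{kl}y_{lk}$, and the sum $m+m'$, where
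\[
m=y_{12}y_{23}y_{31},\qquad m'=y_{21}y_{32}y_{13}.
\]
They determine $mm'$, and hence the set $\{m,m'\}$. Suppose that $mm'(m-m')\neq0$. Transposition exchanges $m$ and $m'$, and a unique element of the torus makes $y_{12}=y_{23}=1$. After this, $y$ is determined by $m$ and the minors. So, away from a set of measure zero, our map is a submersion whose fibers are principal homogeneous spaces for $G'$.

The $F$-points of such a fiber, if there are any, form a single free $G'$-orbit, and the induced measure on it is a Haar measure. By Step 2,
\[
\int_{G'}\phi(g'y,g'x)\,dg'=0
\]
almost everywhere on $J\times X_q$. This holds for all separable $q$, hence almost everywhere on $J\times J$.

Multiply by $\overline{\phi(y,x)}$ and integrate. It only remains to justify the change in the order of integration. Let $\mathcal L\subset J$ be a lattice compatible with the grading. For $|t|\leq1$, the volume of $z'(t)\mathcal L\cap\mathcal L$ is $|t|^4$ times that of $\mathcal L$. Hence $(g'|\phi|,|\phi|)=O(|t|^8)$ on the Cartan double coset of $z'(t)$, whose volume is $O(|t|^{-4})$. So the double integral converges absolutely.
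\end{proof}

\section{Howe duality}

We can now prove the theorem of Baki\'c and Savin.

\begin{thm}\label{thm_Howe}
Let $\pi,\pi_1,\pi_2\in\Irr(G)$ and $\sigma\in\Irr(G')$.
\begin{enumerate}[(i)]
\item $\Theta(\pi)$ has finite length. If it is non-zero, it has a unique irreducible quotient $\theta(\pi)$.
\item If $\theta(\pi_1)\cong\theta(\pi_2)\neq0$, then $\pi_1\cong\pi_2$.
\item When $\Theta(\pi)\neq0$, the representations $\pi$ and $\theta(\pi)$ are both tempered or both non-tempered.
\item $\Theta(\sigma)$ has finite length. If it is non-zero, it has a unique irreducible quotient.
\end{enumerate}
\end{thm}

Say that $\pi$ and $\sigma$ \emph{correspond} if $\pi\boxtimes\sigma$ is a quotient of $\Pi$. We treat cuspidal $\sigma$ in \S\ref{subs_cuspidal}, finiteness and temperedness in \S\ref{subs_finite}, and the uniqueness statements in \S\ref{subs_unique}.

\subsection{Cuspidal representations}\label{subs_cuspidal}

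If $\sigma\in\Irr(G')$ is cuspidal, then $\Pi=(\Theta(\sigma)\boxtimes\sigma)\oplus\Pi^\sigma$, where $\sigma$ is not a subquotient of $\Pi^\sigma$.

\begin{prop}\label{prop_cuspidal}
Let $\sigma$ be cuspidal, with $\Theta(\sigma)\neq0$. Then the $G$-module $\Theta(\sigma)$ is irreducible and does not embed in $\Pi^\sigma$.
\end{prop}

\begin{proof}
Write $\Theta=\Theta(\sigma)$, and fix a unit vector $s\in\sigma$. By Schur's lemma, the inner products on $\Theta\otimes\sigma\subset\Pi$ and on $D(\Theta)\otimes\sigma\subset C_c(J)$ are tensor products of inner products on the factors. We first show that the map
\[
\Theta\otimes\overline\Theta\to C^\infty(G),\qquad a\otimes\bar b\mapsto\bigl(g\mapsto\langle ga,b\rangle\bigr)
\]
is injective. Let $\sum a_i\otimes\bar b_i$ be in its kernel, and let $\zeta$ be its image in $D(\Theta)\otimes\overline{D(\Theta)}$. Proposition \ref{prop_key}, applied to $a_i\otimes s$ and $b_i\otimes s$, says that
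\[
\|\zeta\|^2\int_{G'}|\langle g's,s\rangle|^2\,dg'=0.
\]
So $\zeta=0$. The same holds for all translates of $\sum a_i\otimes\bar b_i$ by $G\times G$. It is therefore enough to know that the maps $\Theta\to D(\Theta)$, $a\mapsto ga$, separate points as $g$ runs over $G$. Their common kernel is a submodule killed by $D$. It consists of $G$-fixed vectors by Lemma \ref{lem_D}(i), so it is zero by the integrability in Lemma \ref{lem_functionals}. This proves injectivity.

Suppose that $S\in\End_G(\Theta)$ has an adjoint $S^*$. Injectivity gives $Sa\otimes\bar b=a\otimes\overline{S^*b}$ for all $a$ and $b$, so $S$ is a scalar. This applies to every element of the Bernstein center. By (B), $\Theta$ then has an irreducible submodule. Being admissible, that submodule is the image of an orthogonal projection, which must also be a scalar. Thus $\Theta$ is irreducible.

Finally, suppose that $\Theta$ embeds in $\Pi^\sigma$. After scaling, the embedding is isometric. Choose $a\in\Theta$ with non-zero image in $D(\Theta)$. Let $v=a\otimes s$, and let $v'$ be the image of $a$ in $\Pi^\sigma$. Then $\langle gv,v\rangle-\langle gv',v'\rangle=0$ on $G$. Since $D(\Theta)\otimes\sigma$ is orthogonal to $D(\Pi^\sigma)$, Proposition \ref{prop_key} gives
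\[
\int_{G'}\bigl(|(g'f_v,f_v)|^2+|(g'f_{v'},f_{v'})|^2\bigr)\,dg'=0.
\]
This is impossible, as $f_v\neq0$.
\end{proof}

In particular, distinct cuspidal representations of $G'$ cannot have isomorphic non-zero lifts.

\subsection{Finiteness and temperedness}\label{subs_finite}

For each non-cuspidal $\sigma\in\Irr(G')$, fix an irreducible quotient $\rho=\rho_\sigma$ of $r(\sigma)$ with the least possible exponent. By Casselman's criterion, $\sigma$ is tempered if and only if $e(\rho)\geq0$. Since $\Theta(\sigma)\boxtimes\rho$ is a quotient of $r(\Pi)$, Proposition \ref{prop_bottom} gives an exact sequence
\begin{equation}\label{eq_sequence}
I(\rho)\to\Theta(\sigma)\to Y_\sigma\to0.
\end{equation}
Here $Y_\sigma$ is a quotient of $Y^\pm$ if $\rho=\rho^\pm$, and is zero otherwise.

In the other direction, let $\bar r$ be the Jacquet functor for the parabolic opposite to $Q_1$. For $\pi\in\Irr(G)$, let $n(\pi)$ be the number of constituents of $\bar r(\pi)$ of the form $\tau(\rho)$, counted with multiplicity. We claim that
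\begin{equation}\label{eq_length}
\mathrm{length}\ r(\Theta(\pi))\leq n(\pi)+\dim\Hom_G(Y,\pi).
\end{equation}
Indeed, $r(\Theta(\pi))=(r(\Pi)\otimes\pi^\vee)_G$, and by Frobenius reciprocity the bottom piece of $r(\Pi)$ contributes a quotient of $(\tilde\omega\otimes\bar r(\pi)^\vee)_{L_1}$. For irreducible $\tau$, the $T'$-module $(\tilde\omega\otimes\tau^\vee)_{L_1}$ is semisimple, since the cocompact central subgroup $z'(F^\times)$ acts on it by a character. So it is $\rho$ if $\tau\cong\tau(\rho)$, and zero if there is no such $\rho$. This proves \eqref{eq_length}.

\begin{prop}\label{prop_finite}
All lifts $\Theta(\sigma)$ and $\Theta(\pi)$ have finite length. If $\pi$ and $\sigma$ correspond, then $\pi$ is tempered if and only if $\sigma$ is.
\end{prop}

\begin{proof}
For $\Theta(\sigma)$, use Proposition \ref{prop_cuspidal} if $\sigma$ is cuspidal, and \eqref{eq_sequence} with Proposition \ref{prop_top} otherwise. The cuspidal part of $\Theta(\pi)$ is irreducible or zero by Proposition \ref{prop_cuspidal}, and the non-cuspidal part has finite length by \eqref{eq_length}.

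If $\sigma$ is tempered, so is $\pi$, by Proposition \ref{prop_exponents}(ii). If it is not, then $e(\rho)<0$, so $\rho\neq\rho^\pm$ and $\pi$ is a quotient of $I(\rho)$. The representation $\tau(\rho)$ is essentially tempered, with positive exponent. So $I(\rho)$ is a standard module, and $\pi$ is its non-tempered Langlands quotient.
\end{proof}

\subsection{Uniqueness of irreducible quotients}\label{subs_unique}

We need a few properties of the representations $I(\rho)$.

\begin{lem}\label{lem_induced}
Let $\pi$ be an irreducible quotient of $I(\rho)$.
\begin{enumerate}[(i)]
\item $W(\pi)\neq0$ and $\dim\Hom_G(I(\rho),\pi)=1$.
\item Either $\pi$ is the only irreducible quotient of $I(\rho)$, or else $I(\rho)=\pi\oplus\pi'$ is tempered of length two and $n(\pi)=1$.
\item If $\pi$ is also a quotient of $I(\rho')$ with $\rho'\not\cong\rho$, then $e(\rho')=-e(\rho)$ and $n(\pi)=2$.
\item If $\sigma\in\Irr(G')$ and $r(\sigma)\cong\rho$, then $I(\rho)$ is not a quotient of $\Theta(\sigma)$.
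\end{enumerate}
\end{lem}

\begin{proof}
Put $\tau=\tau(\rho)$. By the geometric lemma, $\bar r(I(\rho))$ is glued from $\tau$ and $\tau^\vee$ if $\tau$ is cuspidal. If $\tau=\mu\times\mu\eta$, there are four further pieces, $\mu^{\pm1}\times\eta$ and $\mu^{\pm1}\eta\times\eta$. A constituent of one of these four can be of the form $\tau(\rho')$ only if both it and $\tau$ equal $1\times\eta$. We also have
\[
\Hom_G(I(\rho),V)=\Hom_{L_1}(\tau,\bar r(V))
\]
for every $V$. As $\tau$ is generic and $Q_1$ is conjugate to its opposite, $W(\pi)\neq0$.

If $\tau=1\times\eta$, then $I(\rho)$ is irreducible by (G2), and the situation in (iii) does not arise. Assume that $\tau\neq1\times\eta$. If $\tau\not\cong\tau^\vee$, then $\tau$ occurs once in $\bar r(I(\rho))$, so the cosocle of $I(\rho)$ is irreducible. If $\tau\cong\tau^\vee$, then $I(\rho)$ is tempered and semisimple, and $\dim\End_G(I(\rho))\leq2$. It is then irreducible or the sum of two inequivalent irreducible representations, each accounting for one copy of $\tau$. This proves (i) and (ii). In (iii), both $\tau$ and $\tau(\rho')$ occur in $\bar r(\pi)$, so $\tau(\rho')\cong\tau^\vee$ and $n(\pi)=2$. The relation between exponents follows from Proposition \ref{prop_bottom}.

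In (iv), $r(\sigma^\vee)$ is a Weyl conjugate of $\rho^\vee$, and we apply Proposition \ref{prop_exponents}(i). If $\dim\rho=2$, it gives $\dim W(\Theta(\sigma))\leq1$, whereas $\dim W(I(\rho))=2$. If $\dim\rho=1$, it gives $\dim W(\Theta(\sigma))\leq4$, whereas $\dim W(I(\rho))=6$.
\end{proof}

Let $\St^-$ be the unique irreducible submodule of $i_{B'}(\rho^-)$, an extension of the Steinberg representation. It is self-dual, with $r(\St^-)=\rho^-$, and it is the only $\sigma$ with $\rho_\sigma=\rho^-$. Proposition \ref{prop_exponents}(i) shows that
\begin{equation}\label{eq_Wzero}
W(\Theta(\sigma))=0\qquad\text{if $\sigma$ is cuspidal or $\sigma=\St^-$.}
\end{equation}
For $\sigma=\St^-$, the first map in \eqref{eq_sequence} is therefore zero, by Lemma \ref{lem_induced}(i). Thus $\Theta(\St^-)$ is a quotient of $Y^-$.

Call $\sigma$ \emph{ordinary} if it is neither cuspidal nor $\St^-$. Suppose that an ordinary $\sigma$ corresponds to $\pi$, and let $\rho=\rho_\sigma$. Then $\pi\boxtimes\rho$ is not a quotient of $Y$. Otherwise we would have $\rho=\rho^+$ and $\pi=\pi^+$, so that $\sigma$ would be tempered and $\pi$ would not. By Proposition \ref{prop_bottom}, we obtain injections
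\begin{equation}\label{eq_inclusions}
\Hom_G(\Theta(\sigma),\pi)\hookrightarrow\Hom_{G\times T'}(r(\Pi),\pi\boxtimes\rho)\hookrightarrow\Hom_G(I(\rho),\pi).
\end{equation}
By Lemma \ref{lem_induced}(i), all three spaces are one-dimensional and $W(\pi)\neq0$.

\begin{prop}\label{prop_unique_sigma}
For every $\sigma\in\Irr(G')$, the cosocle of $\Theta(\sigma)$ is irreducible or zero.
\end{prop}

\begin{proof}
For cuspidal $\sigma$ and for $\St^-$, this follows from Propositions \ref{prop_cuspidal} and \ref{prop_top}. Suppose that $\sigma$ is ordinary and that the cosocle is reducible. By \eqref{eq_inclusions} and Lemma \ref{lem_induced}(ii), the cosocle is $I(\rho)=\pi\oplus\pi'$, with $n(\pi)=1$. Since $\pi$ is tempered and not cuspidal, $\Hom_G(Y,\pi)=0$. Now \eqref{eq_length} shows that $r(\sigma)$, a quotient of $r(\Theta(\pi))$, is irreducible. This contradicts Lemma \ref{lem_induced}(iv).
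\end{proof}

\begin{prop}\label{prop_unique_pi}
Each $\pi\in\Irr(G)$ corresponds to at most one $\sigma\in\Irr(G')$.
\end{prop}

\begin{proof}
Suppose that $\pi$ corresponds to both $\sigma$ and $\sigma'\not\cong\sigma$.

If $W(\pi)=0$, then neither is ordinary, and we may assume that $\sigma$ is cuspidal. Then $\pi=\Theta(\sigma)$ embeds in $\Pi^\sigma$. Indeed, either $\sigma'$ is cuspidal and $\pi\boxtimes\sigma'$ is a summand of $\Pi^\sigma$, or $\sigma'=\St^-$ and $\pi=\pi^-$ is a cuspidal quotient of $\Pi^\sigma$. This contradicts Proposition \ref{prop_cuspidal}.

If $W(\pi)\neq0$, then both are ordinary, by \eqref{eq_Wzero}. Put $\rho=\rho_\sigma$ and $\rho'=\rho_{\sigma'}$. Since $\sigma\oplus\sigma'$ is a quotient of $\Theta(\pi)$, the module $\pi\boxtimes(\rho\oplus\rho')$ is a quotient of $r(\Pi)$. By \eqref{eq_inclusions}, $\rho\not\cong\rho'$, and $\pi$ is a quotient of both $I(\rho)$ and $I(\rho')$. Lemma \ref{lem_induced}(iii) gives $n(\pi)=2$ and $e(\rho')=-e(\rho)$. By Proposition \ref{prop_finite}, $\sigma$ and $\sigma'$ are both tempered or both non-tempered, so $e(\rho)=0$. Hence $I(\rho)$ is tempered and semisimple, and $\pi=I(\rho)$ by Lemma \ref{lem_induced}(ii). Again $\Hom_G(Y,\pi)=0$, so by \eqref{eq_length} the length of $r(\sigma)\oplus r(\sigma')$ is at most two. Thus $r(\sigma)\cong\rho$, contrary to Lemma \ref{lem_induced}(iv).
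\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Howe}]
Proposition \ref{prop_finite} gives finiteness of length and (iii). We have
\[
\Hom_{G'}(\Theta(\pi),\sigma)=\Hom_{G\times G'}(\Pi,\pi\boxtimes\sigma)=\Hom_G(\Theta(\sigma),\pi).
\]
By Proposition \ref{prop_unique_sigma}, this space has dimension at most one, and for given $\sigma$ it is non-zero for at most one $\pi$. By Proposition \ref{prop_unique_pi}, for given $\pi$ it is non-zero for at most one $\sigma$. Parts (i), (ii) and (iv) follow.
\end{proof}

\end{document}
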